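# A short proof of the Frenck–Reinhold theorem via Whitehead products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frenck and Reinhold found non-trivial homotopy in degree at most nine in spaces of positively curved metrics on spin manifolds of positive genus. We give a short proof of a slightly stronger theorem. Two explicit families of diffeomorphisms of $S^p\times S^q$ commute up to torsion, and every bundle that they define over a product of two spheres has non-zero $\hat A$-genus. The theorem then follows from the homotopy sequence of one fibration.

## 1. Introduction

For a closed manifold $M$, let $\mathcal R^+(M)$ be the space of metrics of positive scalar curvature. The main theorem of [FR] is the following.

**Theorem A (Frenck–Reinhold).** *Let $d\ge10$ with $d\ne13$, and let $M=N\,\#\,(S^{\lfloor d/2\rfloor}\times S^{\lceil d/2\rceil})$ be a closed spin $d$-manifold. Let $\mathcal F$ be a non-empty $\mathrm{Diff}(M)$-invariant space of metrics with a continuous equivariant map to $\mathcal R^+(M)$. Then $\pi_1(\mathcal F)$ is infinite, or $\pi_n(\mathcal F)\otimes\mathbb Q\neq0$ for some $2\le n\le 9$, at some base point.*

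The main example is the space of metrics of positive Ricci curvature.

### Previous work

Botvinnik, Ebert and Wraith [BEW] had found rational homology in such spaces for large genus and large even $d\not\equiv 6\pmod 8$. Bundles over spheres with non-zero $\hat A$-genus were constructed by Hanke, Schick and Steimle [HSS]. Examples with explicit fibres are due to Krannich, Kupers and Randal-Williams [KKRW], Frenck [F], and Mandal and Sarkar [MS]. No such bundle has fibre $S^p\times S^q$ [HSS, Proposition 1.9], so these results do not give Theorem A.

The only proof of Theorem A that I know is the original one. It has three stages.

1. A bundle with punctured fibre is built and then closed up. This uses an induction over a Whitehead tower, a case distinction by parity, and a delooping of a fibre sequence of diffeomorphism groups.
2. Its Pontryagin numbers are analysed, and identities between the coefficients of the $L$- and $\hat A$-polynomials give $\hat A\neq0$.
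3. The family index theorem and a Serre spectral sequence give cohomology of $\mathcal F$. A transfer and the rational Hurewicz theorem convert this into homotopy.

### What is new

We work with closed fibres from the start and replace stage 1 by one commutator formula. We replace stage 2 by a computation with two square-zero ideals, which needs no information about the bundle over the top cell of the base. We replace stage 3 by the bilinearity of the Whitehead product.

Throughout, $p,q,i,j$ are positive integers with
$$2j<p<4i,\qquad 2i<q<4j, \tag{1}$$
and we put $a=4i-p$, $b=4j-q$ and $d=p+q$.

**Theorem 1.** *Suppose $a,b\ge2$, and let $M=N\#(S^p\times S^q)$ be a closed spin manifold. Let $\mathcal F$ be a $\mathrm{Diff}(M)$-space with a continuous equivariant map to $\mathcal R^+(M)$. Then for every $g\in\mathcal F$, one of the groups*
$$\pi_{a-1}(\mathcal F,g),\qquad \pi_{b-1}(\mathcal F,g),\qquad \pi_{a+b-1}(\mathcal F,g)$$
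*contains an element of infinite order.*

*Theorem 1 implies Theorem A.* Take $p=\lfloor d/2\rfloor$ and $q=\lceil d/2\rceil$, and choose $i,j$ so that $a,b\in\{2,3,4,5\}$. If $d\ge14$, then $4i\le q+5<2q$ and $4j\le p+6<2p$. If $d\in\{10,11,12\}$, then $i=j=2$ and $p,q\geq5$. So (1) holds in all cases, and the three degrees lie between $1$ and $9$. ∎

Explicitly, the degrees are as follows.

| $d \bmod 8$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| degrees | 3, 7 | 2, 3, 6 | 2, 5 | 1, 2, 4 | 1, 3 | 1, 4, 6 | 4, 9 | 3, 4, 8 |

This also recovers and sharpens the refined lists of [FR, Remark 1.1]. For $d\equiv6 \pmod 8$, for instance, those allow the degrees $1,2,3,4,9$.

### Results used

We use the Hirzebruch signature theorem, basic facts on Pontryagin classes, and the following three results.

**(W) Whitehead products** [W, Chapter X]. A map $\xi\vee\eta\colon S^a\vee S^b\to X$ extends over $S^a\times S^b$ if and only if $[\xi,\eta]\in\pi_{a+b-1}X$ vanishes. The product is natural, and it is bilinear for $a,b\ge2$. For $X=BG$ it corresponds, up to sign, to the commutator map $S^{a-1}\wedge S^{b-1}\to G$ of the two clutching functions.

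**(L) Lichnerowicz's obstruction.** If a closed spin manifold $E$ is the total space of a smooth bundle with a continuous fibrewise metric of positive scalar curvature, then $\hat A(E)=0$. Indeed, smooth the fibrewise metric and extend it to a Riemannian submersion metric. Scaling the fibre metric by $\varepsilon$ gives scalar curvature $\varepsilon^{-1}\mathrm{scal}_{\rm fibre}+O(1)$, which is positive for small $\varepsilon$. Lichnerowicz's theorem [LM] then applies.

**(RW) Diffeomorphisms of discs** [RW, Theorem 4.1]. For even $m\geq6$, the group $\pi_{m-6}\mathrm{Diff}_\partial(D^m)=\pi_{m-5}B\mathrm{Diff}_\partial(D^m)$ is torsion.

Randal-Williams's theorem (RW) is the only input that is not textbook material. The original proof also relies on it, in a whole range of degrees. No result of [FR] is used.

Bundles and families of diffeomorphisms are always taken to be smooth, as they may be by approximation.

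## 2. Two twists that commute up to torsion

Write $S^n=\mathbb R^n\cup\{\infty\}$, $I=[-1,1]$ and $W=S^p\times S^q$. Fix a closed $d$-disc
$$D\subset (S^p\setminus I^p)\times(S^q\setminus I^q),$$
and let $G$ be the group of diffeomorphisms of $W$ that fix $D$ pointwise. We form $M=N\#W$ in the interior of $D$, so that $G$ also acts on $M$.

Choose smooth maps
$$\alpha\colon\mathbb R^{a-1}\times\mathbb R^p\to SO(2i+1)\subset SO(q),\qquad \beta\colon\mathbb R^{b-1}\times\mathbb R^q\to SO(2j+1)\subset SO(p),$$
equal to $1$ outside the ball of radius $\frac12$. They are clutching functions of vector bundles over $S^{4i}$ and $S^{4j}$, and we require these bundles to have $p_i\ne0$ and $p_j\neq0$ respectively. This is possible because the Pontryagin classes give a rational equivalence $BSO(2n+1)\to\prod_{k=1}^nK(\mathbb Q,4k)$.

For $(s,t)\in S^p\times S^q$, put
$$\varphi_x(s,t)=(s,\ \alpha(x,s)\,t),\qquad \psi_y(s,t)=(\beta(y,t)\,s,\ t).$$
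This defines based maps $\varphi\colon S^{a-1}\to G$ and $\psi\colon S^{b-1}\to G$. Let $\xi\in\pi_aBG$ and $\eta\in\pi_bBG$ be the corresponding classes.

These are the handle twists of [FR], regarded as diffeomorphisms of the closed manifold. Their commutator is a family version of Milnor's plumbing pairing. The idea of treating its unmoved coordinates as parameters is due to Antonelli, Burghelea and Kahn [ABK, §1.2].

**Lemma 2.** *The Whitehead product $[\xi,\eta]$ has finite order.*

*Proof.* Let $C_{x,y}=\varphi_x\psi_y\varphi_x^{-1}\psi_y^{-1}$. Both twists preserve $|s|$ and $|t|$. If one of $|x|,|y|,|s|,|t|$ is at least $\frac12$, then one of the twists acts trivially on the whole orbit of $(s,t)$, so $C_{x,y}(s,t)=(s,t)$.

The twists move only $m=(2i+1)+(2j+1)$ of the $d$ coordinates of $(s,t)$. Call these coordinates $z$ and the others $w$. Then $C_{x,y}$ is supported in $D^m\times I^{d-m}\subset I^d$, where it has the form
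$$C_{x,y}(z,w)=\big(c_{x,y,w}(z),\,w\big). \tag{2}$$
The number of parameters $(x,y,w)$ is
$$(a-1)+(b-1)+(d-m)=4i+4j-2-m=m-6 .$$
Thus $c$ is a map $(I^{m-6},\partial I^{m-6})\to(\mathrm{Diff}_\partial(D^m),\mathrm{id})$.

Since $m$ is even, (RW) shows that some pointwise power $c^n$, $n\geq 1$, is null-homotopic. Take the null-homotopy to be smooth and equal to the identity near $\partial(I^{m-6}\times D^m)$. Formula (2), extended by the identity, turns it into a null-homotopy of $C^n\colon S^{a-1}\wedge S^{b-1}\to G$. Now apply (W). ∎

## 3. The $\hat A$-genus

**Lemma 3.** *Let $f\colon S^a\times S^b\to BG$ be any map extending $k\xi\vee l\eta$, where $k,l\geq1$. Then the total space $E_M$ of the associated $M$-bundle is spin, and $\hat A(E_M)\ne0$.*

As in [HSS] and [FR], we compare the $\hat A$-genus with the signature.

*Proof.* Replacing $\alpha$ and $\beta$ by pointwise powers, we may assume $k=l=1$.

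**Step 1: reduction to the fibre $W$.** The manifold $M$ is obtained from the punctured summand $N_0=N\setminus\mathring D^d$ by attaching handles of index $p,q,p+q\ge3$. Hence the inclusion $S^a\times S^b\times N_0\subset E_M$ is $2$-connected. The classes $w_1$ and $w_2$ vanish on this subspace, so $E_M$ is spin.

Let $E$ be the total space of the $W$-bundle associated with $f$. The group $G$ acts on the standard cobordism from $W\sqcup N$ to $M$. So $E_M$ is oriented cobordant to $E\sqcup(S^a\times S^b\times N)$. The second summand bounds, and therefore $\hat A(E_M)=\hat A(E)$.

From now on cohomology is rational, and $\int$ denotes evaluation on $[E]$.

**Step 2: two square-zero ideals.** Let $E_1$ and $E_2$ be the parts of $E$ over $S^a\times *$ and $*\times S^b$, and put
$$K_\nu=\ker\big(H^*(E)\to H^*(E_\nu)\big),\qquad \nu=1,2.$$
By duality, $K_\nu$ consists of the Poincaré duals of cycles in $E\setminus E_\nu$. But $E_\nu$ is a fibre of a bundle projection from $E$ to a sphere, so its complement deformation retracts onto a parallel fibre. Hence $K_\nu$ is also the set of Poincaré duals of cycles in $E_\nu$.

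A class is orthogonal to all these duals exactly when it vanishes on $E_\nu$. Thus $K_\nu=K_\nu^\perp$ for the intersection pairing. This gives
$$\operatorname{sign}(E)=0\qquad\text{and}\qquad K_1^2=K_2^2=0 . \tag{3}$$
For the second assertion, note that if $e,e'\in K_\nu$, then $\int e\,(e'h)=0$ for every class $h$, so $ee'=0$.

**Step 3: the class $\lambda=\log\hat{\mathcal A}(TE)$.** By the formula for $\varphi$, the manifold $E_1$ is the fibrewise one-point compactification
$$\rho\colon E_1\to S^a\times S^p$$
of a vector bundle $V$ of rank $q$. This $V$ is pulled back along $S^a\times S^p\to S^a\wedge S^p=S^{4i}$ from the bundle with clutching function $\alpha$.

Stably, $TE|_{E_1}\cong\rho^*V$. The coefficient of $p_i$ in $\hat{\mathcal A}_i$ is non-zero: it equals $-|B_{2i}|/(2\,(2i)!)$, see [H, §1]. So $\lambda|_{E_1}$ is the pullback of a non-zero top-degree class of $S^a\times S^p$. In other words, it is a non-zero multiple of the Poincaré dual of a fibre of $\rho$. The symmetric statements hold for $E_2\to S^b\times S^q$.

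Let $Z_\nu\subset E_\nu$ be the zero sections. In $E$, the submanifold $Z_2$ meets $E_1$ transversely in $\{0\}\times S^q$, which is a fibre of $\rho$. So some non-zero multiple $u\in H^{4i}(E)$ of the Poincaré dual of $Z_2$ agrees with $\lambda$ on $E_1$. Likewise, some non-zero multiple $v\in H^{4j}(E)$ of the Poincaré dual of $Z_1$ agrees with $\lambda$ on $E_2$. By Step 2 we have $u\in K_2$ and $v\in K_1$. Hence
$$\lambda=u+v+r\qquad\text{with } r\in K_1\cap K_2 .$$
Since $Z_1$ and $Z_2$ meet transversely in one point, $\int uv\ne0$. By (3), all other products of two of the classes $u,v,r$ vanish, including their squares. Therefore
$$\hat A(E)=\int \exp(u+v+r)=\int uv+\int r. \tag{4}$$

**Step 4: the two terms have the same sign.** The characteristic power series of $\hat{\mathcal A}$ is $Q(\tau)=\frac{\tau/2}{\sinh(\tau/2)}$, and
$$\frac{Q(\tau)^2}{Q(2\tau)}=\frac{\tau/2}{\tanh(\tau/2)} .$$
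So the logarithm of the multiplicative class of the right-hand side is obtained from $\lambda$ by multiplying its component of degree $4n$ by $2-4^n$, for each $n$. By the signature theorem, this multiplicative class integrates to $4^{-(i+j)}\operatorname{sign}(E)=0$. The ideals $K_\nu$ are graded, so the same computation as in (4) gives
$$0=(4^i-2)(4^j-2)\int uv\;-\;(4^{i+j}-2)\int r .$$
Thus $\int r$ has the same sign as the non-zero number $\int uv$. By (4), $\hat A(E)\ne0$. ∎

## 4. Proof of Theorem 1

Suppose that all three groups are torsion. Consider the fibration
$$\mathcal F\longrightarrow X=EG\times_G\mathcal F\longrightarrow BG,$$
with base point $g$ in the fibre.

Since $\pi_{a-1}\mathcal F$ and $\pi_{b-1}\mathcal F$ are torsion, some positive multiples $k\xi$ and $l\eta$ lift to classes $\tilde\xi\in\pi_aX$ and $\tilde\eta\in\pi_bX$. In the exact sequence
$$\pi_{a+b-1}\mathcal F\longrightarrow\pi_{a+b-1}X\longrightarrow\pi_{a+b-1}BG,$$
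the class $[\tilde\xi,\tilde\eta]$ maps to $kl[\xi,\eta]$, which has finite order by Lemma 2. The left-hand group is torsion, so $[\tilde\xi,\tilde\eta]$ has some finite order $n$.

Then $[n\tilde\xi,\tilde\eta]=0$, so $n\tilde\xi\vee\tilde\eta$ extends to a map $S^a\times S^b\to X$. Its projection $f$ to $BG$ extends $nk\xi\vee l\eta$. By Lemma 3, the associated manifold $E_M$ is spin and has $\hat A(E_M)\ne0$.

On the other hand, the lift of $f$ to $X$ is a section of the associated $\mathcal F$-bundle. The equivariant map $\mathcal F\to\mathcal R^+(M)$ turns this section into a fibrewise metric of positive scalar curvature on $E_M$. This contradicts (L). ∎

This completes the proof of Theorem A.

## 5. Complements

This section is not needed above. It shows that the same two lemmas give the general bundle construction of [FR] and its cohomological consequence.

**The bundles** ([FR, Proposition 1.5]). *For all $p,q,i,j$ satisfying (1), there is an $M$-bundle over $S^a\times S^b$ that contains a trivialised disc bundle and whose total space is spin with $\hat A\ne0$.*

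*Proof.* Lemmas 2 and 3 do not use $a,b\geq2$, so it suffices to find $k,l\geq 1$ with $[k\xi,l\eta]=0$. A Whitehead product is additive in any variable of degree at least $2$, so Lemma 2 suffices unless $a=b=1$.

In that case $C$ is supported in a disc. By the disc theorem, it is isotopic in $G$ to a diffeomorphism supported away from the supports of $\varphi$ and $\psi$. Hence it commutes with both in $\pi_0G$. In that group, the commutator of $\varphi$ and $\psi^n$ therefore equals $C^n$, which is trivial for some $n\geq1$. ∎

**The cohomological form** ([FR, Theorem 3.4]). *Suppose only that $\mathcal F$ maps equivariantly to the space of metrics on $M$ with invertible Dirac operator. Let $\mathcal F_0$ be a path component preserved by some positive powers of the two twists; this is automatic if $a,b\geq2$. Then $H^n(\mathcal F_0;\mathbb Q)\ne0$ for some positive $n\in\{a-1,b-1,a+b-1\}$.*

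*Proof.* Here we follow [BEW]. After replacing the twists by powers, the bundle just constructed has an associated $\mathcal F_0$-bundle $T\to S^a\times S^b$. The fibre integral of the vertical class $\hat{\mathcal A}_{i+j}$ is non-zero in $H^{a+b}(S^a\times S^b;\mathbb Q)$, since it evaluates to $\hat A(E_M)$. It vanishes on $T$ by the family index theorem. So it is hit by a differential in the Serre spectral sequence of $T$. The only possible source columns are $0$, $a$ and $b$, which gives the three degrees. ∎
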